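\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{tool}{Tool}

\DeclareMathOperator{\bdim}{bdim}
\DeclareMathOperator{\rep}{rep}
\let\leq\leqslant
\let\geq\geqslant
\advance\parskip3pt

\begin{document}

\title{Boolean dimension and tree-width: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{posets, tree-width, boolean dimension}

\begin{abstract}
The boolean dimension of a poset is the number of linear orders needed to answer every query ``is $x\leq y$?'' from the relative positions of $x$ and $y$ alone. Felsner, M\'esz\'aros and Micek proved that it is bounded in terms of the tree-width $k$ of the cover graph. Joret, Micek, Pilipczuk and Walczak found a simpler proof, based on Colcombet's factorization theorem, with the bound $2^{O(k^2)}$. We give a short elementary proof that uses one greedy coloring of the tree-decomposition and lexicographic orders. It also improves the bound to $O(k4^k)$.
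\end{abstract}

\maketitle

\section{Introduction}

A finite partially ordered set, or \emph{poset}, can be described by a list of linear orders on its elements. The classical description is by intersection: the \emph{dimension} of a poset $P$, introduced by Dushnik and Miller~\cite{DM41}, is the least number of linear orders whose intersection is the order relation of $P$.

Ne\v{s}et\v{r}il and Pudl\'ak~\cite{NP89}, building on work of Gambosi, Ne\v{s}et\v{r}il and Talamo~\cite{GNT90}, allowed any boolean combination in place of the intersection. Linear orders $L_1,\dots,L_d$ on the elements of $P$ and a formula $\phi$ in $d$ boolean variables form a \emph{boolean realizer} of $P$ if all $x,y\in P$ satisfy
\[
x\leq y\text{ in }P\iff\phi\bigl((x\leq y\text{ in }L_1),\dots,(x\leq y\text{ in }L_d)\bigr)=1.
\]
The least possible $d$ is the \emph{boolean dimension} $\bdim(P)$.

An element $y$ \emph{covers} $x$ if $x<y$ and no element lies strictly between them. These pairs are the edges of the \emph{cover graph}. A sparse cover graph does not guarantee small dimension: Kelly~\cite{Kel81} constructed posets of unbounded dimension with planar diagrams and with cover graphs of tree-width at most $3$. Much of the research on boolean dimension is driven by the following question.

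\begin{problem}[Ne\v{s}et\v{r}il and Pudl\'ak~\cite{NP89}]
Is there a constant bounding $\bdim(P)$ for all posets $P$ with a planar diagram?
\end{problem}

Felsner, M\'esz\'aros and Micek~\cite{FMM20} answered the analogous question for cover graphs of tree-width at most $k$, with the bound $2^{2^{O(k)}}$. Joret, Micek, Pilipczuk and Walczak~\cite{JMPW24} extended the result to clique-width and lowered the bound for tree-width to $2^{O(k^2)}$. Their proof is the simplest earlier one that we know of. It labels the decomposition tree with elements of a finite semigroup and works with the factorization given by Colcombet's theorem~\cite{Col07}.

We give a direct proof, which also yields a single-exponential bound.

\begin{theorem}\label{thm:main}
Let $k\geq1$. If the cover graph of a poset $P$ has tree-width at most $k$, then
\[
\bdim(P)\leq(4k+7)(4^{k+1}+1)+1.
\]
Moreover, the formula in the boolean realizer depends only on $k$.
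\end{theorem}

The starting point is that of~\cite{FMM20}. The ancestors of a node in the tree-decomposition can relate to its subtree in only boundedly many ways. One follows these ways through the tree by means of colors, which merge when they become indistinguishable. In~\cite{FMM20} the \emph{smaller} color survives a merge. That color may have changed its meaning since the paths to $x$ and $y$ parted, and the inductively built families of subtrees and the branching programs for all color sequences are there to handle this.

Here the color held by the \emph{older} ancestor survives. As we will see, it then cannot have changed its meaning, and it suffices to know the first merge of each color. The preference for the older of two merging objects is borrowed: it is the elder rule of persistent homology~\cite{EH10}, and it also appears in Safra's determinization of automata~\cite{Saf88}.

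Section~\ref{sec:prelim} contains the definitions and one tool for building linear orders. In Section~\ref{sec:setup} we color the tree-decomposition, and in Section~\ref{sec:realizer} we complete the proof of Theorem~\ref{thm:main}. No external results are used. Section~\ref{sec:cw}, which is not needed for the theorem, shows that the same argument covers clique-width.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tree-decompositions}

In a rooted tree $T$, the \emph{ancestors} of a node $t$ are the nodes on the path from the root to $t$. Those other than $t$ are \emph{proper}. We say that $s$ is \emph{older} than $t$, and $t$ is \emph{younger} than $s$, if $s$ is a proper ancestor of $t$. The set of nodes having $t$ as an ancestor is denoted by $T_t$. We write $[q]=\{1,\dots,q\}$.

A \emph{tree-decomposition} of a graph $G$ consists of a tree $T$ and a \emph{bag} $B_t\subseteq V(G)$ for each node $t$, such that both ends of each edge of $G$ lie in a common bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The graph has \emph{tree-width} at most $k$ if it has a tree-decomposition with all bags of size at most $k+1$.

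Suppose that $G$ is the cover graph of $P$. Whenever $x\leq y$ in $P$, there is a \emph{cover chain} from $x$ to $y$, that is, a chain $x=x_0<\dots<x_m=y$ in which each element covers the preceding one. Consecutive elements share a bag, so the nodes whose bags meet the chain form a subtree of $T$. We call it the \emph{subtree of the chain}.

\subsection{A tool}

The following is a variant of the Color Detection Tool of~\cite{FMM20}. The first part of its proof is essentially the Set Membership Tool from the same paper.

\begin{tool}[First Difference]
Let $V$ be a finite alphabet in which every letter has a label from $\{0,1\}^b$. Let $W$ be a finite set of words over $V$, none a prefix of another. Then there are $2b+1$ linear orders on $W$ with the following property. For distinct $w,w'\in W$, let $a$ and $a'$ be their respective letters at the first position where they differ. The relative positions of $w$ and $w'$ in these orders determine the label of $a$ and the label of $a'$, by a rule depending only on $b$.
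\end{tool}

\begin{proof}
We first order the letters. Fix a linear order $\pi$ on $V$. For each of the $b$ bits, let $C$ list the letters with that bit equal to $1$ in the reverse of $\pi$, and let $C'$ list the other letters according to $\pi$. Take the two concatenations $CC'$ and $C'C$. For distinct letters $a,a'$ there are three cases.
\begin{itemize}[label=--,noitemsep]
\item Neither is in $C$. Then $CC'$, $C'C$ and $\pi$ all agree on them.
\item Both are in $C$. Then $CC'$ and $C'C$ agree with each other but not with $\pi$.
\item Exactly one is in $C$. Then $CC'$ and $C'C$ disagree, and the letter in $C$ comes first in $CC'$.
\end{itemize}
Thus $\pi$ and these $2b$ orders reveal the labels of any two distinct letters. Now take the $2b+1$ corresponding lexicographic orders on $W$. They compare $w$ with $w'$ exactly as the orders on $V$ compare $a$ with $a'$.
\end{proof}

\section{The proof setup}\label{sec:setup}

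Let $P$ be as in Theorem~\ref{thm:main}, and put $q=4^{k+1}+1$. Take a tree-decomposition of the cover graph with bags of size at most $k+1$. Attach to it a pendant path of $q$ new nodes with empty bags, called the \emph{stem}, and root the resulting tree $T$ at the free end of the stem.

We may assume that each bag has at most one element missing from the bag of its parent. Indeed, if $s$ is the parent of $t$, we can subdivide the edge $st$ with bags growing from $B_s\cap B_t$ to $B_t$ one element at a time. Now \emph{identify each element of $P$ with the oldest node whose bag contains it}. Distinct elements become distinct nodes, all outside the stem.

For $z\in P$ let
\[
D_z=\{x\in P\cap T_z\mid x\leq z\},\qquad U_z=\{y\in P\cap T_z\mid z\leq y\}.
\]
For all other nodes $z$ let $D_z=U_z=\emptyset$. A node $z$ is a \emph{witness} for $(x,y)$ if $x\in D_z$ and $y\in U_z$. Note that a witness is a common ancestor of $x$ and $y$. The \emph{trace} of $z$ on $T_t$ is the pair $(D_z\cap T_t,\,U_z\cap T_t)$.

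\begin{lemma}\label{lem:traces}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item For $x,y\in P$, we have $x\leq y$ if and only if $(x,y)$ has a witness.
\item For every node $t$, the proper ancestors of $t$ have fewer than $q$ distinct traces on $T_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A witness $z$ satisfies $x\leq z\leq y$. Conversely, take a cover chain from $x$ to $y$, and let $s$ be the oldest node of its subtree. Then $x,y\in T_s$, and $B_s$ contains an element $z$ of the chain. No older node has $z$ in its bag, so $z=s$, and this node is a witness.

(ii) Let $z\in P$ be a proper ancestor of $t$, and put $X=\{v\in B_t\mid v\leq z\}$ and $Y=\{v\in B_t\mid z\leq v\}$. The subtree of a cover chain between $z$ and an element $x\in P\cap T_t$ contains the nodes $z$ and $x$, and hence also $t$. So every such chain meets $B_t$. It follows that for $x\in P\cap T_t$,
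\begin{align*}
x\in D_z&\iff x\leq v\text{ for some }v\in X,\\
x\in U_z&\iff v\leq x\text{ for some }v\in Y.
\end{align*}
For a node $z\notin P$ the same holds with $X=Y=\emptyset$. Thus each trace is determined by two subsets of $B_t$, and there are at most $4^{k+1}<q$ traces.
\end{proof}

Next we give each node $t$ a \emph{color} $c(t)\in[q]$ and, if $t$ is outside the stem, a \emph{pointer} $p(t)\in[q]$. The nodes of the stem receive $q$ distinct colors. The other nodes are processed with parents before children. When $t$ is reached, let $\rep_i(t)$ be its youngest proper ancestor of color $i$, for each $i\in[q]$. These $q$ nodes exist because of the stem. By Lemma~\ref{lem:traces}(ii), we can choose two of them with the same trace on $T_t$. Let $c(t)$ be the color of the younger one and $p(t)$ the color of the older one. Thus, for every node $t$ outside the stem,
\begin{equation}\tag{$*$}\label{eq:elder}
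\begin{gathered}
\rep_{p(t)}(t)\text{ is older than }\rep_{c(t)}(t),\\
\text{and these two nodes have the same trace on }T_t.
\end{gathered}
\end{equation}

\section{The boolean realizer for Theorem~\ref{thm:main}}\label{sec:realizer}

The \emph{status} of an element $x$ at a node $z$ is the pair of bits saying whether $x\in D_z$ and whether $x\in U_z$.

Fix a color $i\in[q]$. For $x\in P$, let the word $w_i(x)$ list the ancestors of $x$ of color $i$ outside the stem, from oldest to youngest, followed by an end marker $\bar x$ used only for $x$. The markers ensure that these words are distinct and that none is a prefix of another. Label the letters as follows:
\begin{itemize}[label=--,noitemsep]
\item a node $t$ is labeled with its pointer $p(t)$;
\item a marker $\bar x$ is labeled with the status of $x$ at its youngest ancestor of color $i$.
\end{itemize}
There are $q+4$ possible labels, which we encode with $b=\lceil\log_2(q+4)\rceil$ bits. The First Difference Tool gives $2b+1$ linear orders on the words $w_i(x)$, and hence on $P$. We take these orders for all $q$ colors.

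Now consider a query ``is $x\leq y$?'' with $x\neq y$. For $i\in[q]$, let $z_i$ be the youngest common ancestor of $x$ and $y$ of color $i$. It is enough to look for a witness among these nodes.

\begin{lemma}\label{lem:witness}
We have $x\leq y$ if and only if one of $z_1,\dots,z_q$ is a witness for $(x,y)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:traces}(i), it suffices to show that the oldest witness $z$, if there is one, equals $z_i$ for $i=c(z)$. Suppose not, and let $t$ be the next node of color $i$ on the path from $z$ to $z_i$. No color is repeated on the stem, so $t$ is outside it. We have $\rep_{c(t)}(t)=z$ and $x,y\in T_t$. By~\eqref{eq:elder}, the node $\rep_{p(t)}(t)$ is a witness older than $z$, a contradiction.
\end{proof}

Let $a_i$ be the letter of $w_i(x)$ at the first position where it differs from $w_i(y)$, and let $\ell_i$ be the label of $a_i$. Our linear orders reveal $\ell_1,\dots,\ell_q$. The next lemma is the heart of the proof.

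\begin{lemma}\label{lem:pointer}
For every $i\in[q]$, one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item $\ell_i$ is the status of $x$ at $z_i$;
\item $\ell_i$ is a color $j$ such that $z_j$ is older than $z_i$, and $x$ has the same status at $z_j$ as at $z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The longest common prefix of $w_i(x)$ and $w_i(y)$ lists the common ancestors of $x$ and $y$ of color $i$ outside the stem. So if $a_i=\bar x$, then $z_i$ is the youngest ancestor of $x$ of color $i$, and (i) holds.

Otherwise $a_i$ is the next node $t$ of color $i$ on the path from $z_i$ to $x$. Thus $c(t)=i$, $\rep_i(t)=z_i$, and $\ell_i$ is the color $j=p(t)$. Let $u=\rep_j(t)$. By~\eqref{eq:elder}, the node $u$ is older than $z_i$, and $x\in T_t$ has the same status at $u$ as at $z_i$.

It remains to see that $u=z_j$. Being older than $z_i$, the node $u$ is a common ancestor of $x$ and $y$. Since $t$ is an ancestor of $x$ but not of $y$, all common ancestors are proper ancestors of $t$. Among the proper ancestors of $t$, the youngest of color $j$ is $u$. Hence $u=z_j$, and (ii) holds.
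\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To find the status of $x$ at $z_i$, read $\ell_i$. If it is a status, output it. If it is a color $j$, replace $i$ with $j$ and repeat. By Lemma~\ref{lem:pointer}, each repetition preserves the status and moves to an older node, so the procedure stops with the correct answer. Symmetrically, the same orders reveal the status of $y$ at every $z_i$. By Lemma~\ref{lem:witness}, these statuses decide whether $x\leq y$.

To recognize queries with $x=y$, add the reversal of one of the orders: $x=y$ exactly when $x\leq y$ holds in both that order and its reversal.

The whole procedure reads only the relative positions of $x$ and $y$ in the orders, and its rules depend only on $q$. It therefore defines a boolean formula depending only on $q$, and
\begin{equation}\label{eq:bound}
\bdim(P)\leq q\bigl(2\lceil\log_2(q+4)\rceil+1\bigr)+1.
\end{equation}
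For $k\geq1$ we have $q+4=4^{k+1}+5\leq2^{2k+3}$, which gives the stated bound.
\end{proof}

\section{A connection to clique-width}\label{sec:cw}

The bags played no role after Lemma~\ref{lem:traces}. Hence~\eqref{eq:bound} holds whenever the elements of $P$ are nodes of a rooted tree, outside a stem of $q$ nodes, and there are sets $D_z,U_z\subseteq P\cap T_z$ satisfying both statements of that lemma. This also gives the theorem of~\cite{JMPW24} that posets of bounded clique-width have bounded boolean dimension.

As in~\cite{JMPW24}, we use NLC-width, which is within a factor of $2$ of clique-width. We need only the following immediate consequence of its definition (see~\cite[Section~2]{JMPW24}). If $P$ has NLC-width at most $w$, then its elements are the leaves of a rooted binary tree $T$ in which every node $s$ has at most $w$ \emph{classes}. Here two leaves in $T_s$ belong to the same class of $s$ if they compare in the same way to each element outside $T_s$.

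Let $s$ be an inner node with children $s'$ and $s''$. For every class $K$ of $s'$, form the pair
\[
\bigl(K,\ \{y\in P\cap T_{s''}\mid x<y\text{ for all }x\in K\}\bigr),
\]
and do the same with $s'$ and $s''$ exchanged. Replace $s$ with a path of at most $2w$ nodes $z$, each carrying one of these pairs as $(D_z,U_z)$, and attach the two subtrees to the youngest node of this path. For a leaf $x$ put $D_x=U_x=\{x\}$. Finally, add a stem of $q=2^{w+1}+2w$ nodes carrying empty sets.

Statement (i) of Lemma~\ref{lem:traces} holds by construction. Statement (ii) is trivial for nodes of the stem, so let $t$ be a leaf $s$ or a node of the path replacing an inner node $s$. Fewer than $2w$ proper ancestors of $t$ lie on that path. The trace of any other proper ancestor consists of one empty set and one union of classes of $s$, which leaves at most $2^{w+1}$ possibilities. So (ii) holds too, and~\eqref{eq:bound} gives $\bdim(P)=O(w2^w)$.

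\end{document}
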